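\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{convention}[thm]{Convention}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fil}{\mathrm{fil}}
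\newcommand{\ev}{\mathrm{ev}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\bar{\varepsilon}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title[Syntomic cohomology of Morava K-theory: a short computation]{A short computation of the syntomic cohomology of Morava K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angelini-Knoll, Hahn and Wilson determined the mod $(p,v_1,\dots,v_{n+1})$ syntomic cohomology of every $\bE_1$-$\MU$-algebra form of $k(n)$. We give a shorter proof, valid at all primes and heights, that does not use Hodge--Tate cohomology. The Frobenius supplies a permanent cycle in each orbit of multiplication by $t^{p^n}$, and the Leibniz rule then gives all the differentials at once. We also recover the Lichtenbaum--Quillen, telescope and redshift theorems for the algebraic K-theory of $K(n)$, the last by a shorter argument.
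\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Angelini-Knoll, Hahn and Wilson \cite{AHW24} computed the syntomic cohomology of connective Morava K-theory $k(n)$ modulo $(p,v_1,\dots,v_{n+1})$, and used the answer to study the algebraic K-theory of $K(n)$. This paper gives a shorter proof of their computation and of its main consequences. No result of \cite{AHW24} is assumed.

\subsection{Background}

The program of Ausoni--Rognes \cite{AR08} leads to three questions about an $\bE_1$-ring $R$ of chromatic height $n$. The \emph{redshift} question asks whether $\K(R)$ has height $n+1$. The \emph{Lichtenbaum--Quillen} question asks whether $\K(R)_{(p)}$ agrees with its $L_{n+1}^f$-localization in large degrees. The \emph{telescope} question asks whether that localization is $L_{n+1}$-local.

Ausoni--Rognes computed the mod $(p,v_1)$ K-theory of $k(1)$ for $p\ge5$ \cite{AR12}. Hahn--Wilson answered the first two questions for $\bE_3$-forms of $\BP\langle n\rangle$ \cite{HW22}. For $K(n)$, all three were answered in \cite{AHW24} by means of the motivic filtration of Hahn--Raksit--Wilson \cite{HRW22}. That method has since been applied to $\bE_1$-forms of $\BP\langle n\rangle$ \cite{AK26}, and the answer has been used to find orders of integral K-groups of $k(n)$ \cite{AKB26}. We know of no other proof of the computation for general $n$.

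\subsection{Results}

Let $v_i\in\BP_*\subset\pi_*\MU_{(p)}$ be the coefficient of $x^{p^i}$ in the $p$-series, so that $v_0=p$.

\begin{defin}
Fix a prime $p$, an integer $n\ge1$, and an $\bE_1$-$\MU$-algebra $k(n)$ whose unit identifies $\pi_*k(n)$ with $\bF_p[v_n]$. Put $K(n)=k(n)[v_n^{-1}]$. For $S\subset\{1,\dots,n\}$, put
\[
g(S)=\sum_{s\in S}(p^s-p^{s-1}),\qquad\text{so that }0\le g(S)<p^n .
\]
\end{defin}

The main theorem is that of \cite[\S3.5]{AHW24}, where $g(S)$ is written $-f(S)$.

\begin{thmx}[Syntomic cohomology]\label{thm:main}
As a module over $\Lambda(\lambda_{n+1})$, the mod $(p,v_1,\dots,v_{n+1})$ $\MU$-based syntomic cohomology of $k(n)$ is isomorphic to
\[
\Lambda(\partial,\be_1,\dots,\be_n,\lambda_{n+1})\ \oplus\bigoplus_{S\subset\{1,\dots,n\}}M_S ,
\]
where $\be_S=\prod_{s\in S}\be_s$ and
\[
M_S=\bF_p\{t^d\be_S\lambda_{n+1}: g(S)<d\le g(S)+p^{n+1}-p^n\}.
\]
The bidegrees (degree, Adams weight) are given by
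\[
\|\partial\|=(-1,1),\quad\|\be_i\|=(2p^i-1,-1),\quad\|\lambda_{n+1}\|=(2p^{n+1}-1,1),\quad\|t\|=(-2,0).
\]
In particular it is finite, and in Adams weights $\le-n$ it is spanned by $\be_1\cdots\be_n$.
\end{thmx}

The next two results are Theorems A--D of \cite{AHW24}.

\begin{thmx}[Lichtenbaum--Quillen, telescope, redshift]\label{thm:K}\leavevmode
\begin{enumerate}
\item $\TC(k(n))^\wedge_p$ is an fp spectrum, and the fiber of $\K(K(n))_{(p)}\to L^f_{n+1}\K(K(n))_{(p)}$ is bounded above.
\item $L^f_{n+1}\K(K(n))_{(p)}$ is $L_{n+1}$-local.
\item $L_{T(m)}\K(K(n))$ is nonzero for $m=n+1$ and zero for $m>n+1$.
\end{enumerate}
\end{thmx}

\begin{thmx}[Height one]\label{thm:one}
For $p\ge3$, the group $V(1)_*\TC(k(1))$ is the tensor product of $\bF_p[v_2]$ with the group in Theorem~\ref{thm:main}. It is free over $\bF_p[v_2]$ if $p\ge5$, and over $\bF_3[v_2^9]$ if $p=3$.
\end{thmx}

\begin{remark}
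The proof differs from that of \cite{AHW24} in four main ways.
\begin{enumerate}
\item The motivic filtration on $\THH(k(n);\bF_p)$ is read off from one short exact sequence (Proposition~\ref{prop:ses}). This replaces the Hochschild--May and May--Ravenel spectral sequences.
\item We never compute $\THH(k(n))^{tC_p}$. This removes \cite[\S3.3]{AHW24}, with its second descent along $\MU[y]$ and its Frobenius with bimodule coefficients. We need only the Frobenius of $\bF_p$ and a degree estimate (Lemma~\ref{lem:phi-zero}).
\item The prismatic differentials follow from one use of the Leibniz rule (Theorem~\ref{thm:prism}), in place of an induction in each stem.
\item Redshift follows from the collapse of a three-line spectral sequence (Theorem~\ref{thm:redshift}). We need no ring structures on generalized Moore spectra and no inductive lifting through Bocksteins.
\end{enumerate}
\end{remark}

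\begin{remark}
Two further topics of \cite{AHW24} are not revisited: the existence of $\MU$-algebra structures on $\bE_1$-$\bS$-algebra forms of $k(n)$, and base change to other perfect fields.
\end{remark}

\subsection{Attribution}

Several ideas are taken from \cite{AHW24}. These are the comparison with $\bF_p$, the two families of classes $\e_i$ and $\be_i$, the description of the image of reduction by a cap product and $\sigma$, the construction of $\lambda_{n+1}$, and the use of the differential on $t^{p^n}$. The same is true of the use of purity and of a lower bound on Adams weights for redshift. Sections~\ref{sec:LQ} and~\ref{sec:one} essentially follow that paper.

The general plan for computing syntomic cohomology is that of \cite[\S6]{HRW22}. The use of the Frobenius to control Tate spectral sequences goes back to B\"okstedt--Madsen \cite{BM94}. Proposition~\ref{prop:ses} is a two-line case of the Brun spectral sequence \cite{Bru00,Hon20}, taken relative to $\MU$.

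\section{Hochschild homology}\label{sec:HH}

We recall the motivic filtration in Section~\ref{sec:mot} and compute $\THH(k(n);\bF_p)$ in Section~\ref{sec:coeff}. We treat $\bF_p$ in Section~\ref{sec:Fp}, and the reduction map from $k(n)$ to $\bF_p$ in Section~\ref{sec:image}.

\begin{convention}
We write
\[
k=k(n),\quad q=p^n,\quad Q=p^{n+1},\quad I=(p,v_1,\dots,v_n),\quad J=(p,v_1,\dots,v_{n+1}).
\]
An integer is \emph{admissible} if its residue modulo $Q$ lies in $\{0,\dots,q-1\}$. Every map induced by $k\to\bF_p$ is called $\rho$. Elements are homogeneous, and $\doteq$ means equality up to a unit. The functors $\THH$, $\TC^-$, $\TP$ and $\TC$ are implicitly $p$-completed.
\end{convention}

\subsection{The motivic and Nygaard filtrations}\label{sec:mot}

\begin{rec}\label{rec:mot}
Let $R$ be a connective $\bE_1$-$\MU$-algebra and let $F$ be $\THH$, $\TC^-$ or $\TP$. The $\MU$-based motivic filtration is the complete and exhaustive filtration
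\[
\fil^iF(R)=\Tot\,\tau_{\ge2i}F(R/\MU^{\otimes\bullet+1}).
\]
A class in $\pi_s\gr^i$ has \emph{degree} $s$, \emph{weight} $i$ and \emph{Adams weight} $2i-s$. We use the following general facts from \cite[\S\S2--4 and Appendix~A]{HRW22}.
\begin{enumerate}
\item If the terms are even, then $\gr^*F(R)$ is the cochain complex $\pi_{2*}F(R/\MU^{\otimes\bullet+1})$, and Adams weight is cohomological degree. For $R=\bF_p$ the cohomology is $\pi_*F(\bF_p)$, in Adams weight $0$.
\item The cover $\THH(\MU)\to\MU$ may be replaced by any equivariant, evenly faithfully flat map $\THH(\MU)\to B$ with $B$ even. There is such a map of connective cyclotomic $\bE_\infty$-rings \cite[Theorem~3.2.10]{HRW22}. We write $B^\bullet$ for its descent complex, whose homotopy rings are torsion free. It gives natural filtered maps $\can,\varphi\colon\TC^-(R)\to\TP(R)$, linear over the corresponding ring maps for $\MU$. The fiber of $\can-\varphi$ is $\fil^*\TC(R)$, and $\pi_*\gr^*\TC(R)$ is \emph{syntomic cohomology}.
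\item All these graded objects are modules over $\gr^*_\ev\bS$. We write $(-)/J$ for the tensor product with the algebra $\gr^*_\ev\bS/J$, and similarly for $I$. On cochains this is derived base change along $\BP_*\to\BP_*/J$. It is independent of the orientation because $J$ is invariant.
\end{enumerate}
\end{rec}

For $R=k$ or $\bF_p$, the terms are even (Proposition~\ref{prop:ses}). We put
\[
X(R)=\pi_*\gr^*\THH(R)/J,\quad N(R)=\pi_*\gr^*\TC^-(R)/J,\quad P(R)=\pi_*\gr^*\TP(R)/J.
\]
Filtering cochains by powers of the Euler class $t$ gives the \emph{Nygaard filtration}, and with it the $t$-Bockstein and periodic $t$-Bockstein spectral sequences
\[
\EE_1=X(R)[t]\Longrightarrow N(R),\qquad \EE_1=X(R)[t^{\pm1}]\Longrightarrow P(R).
\]
They are modules over their analogues for $\gr^*\TC^-(\MU)/p$ and $\gr^*\TP(\MU)/p$. We define the operator $\sigma$ on $X(R)$ by $d_1(x)=t\sigma(x)$. The filtrations are complete and bounded below in each degree, and the $\EE_2$-pages will be finite in each bidegree, so convergence is strong.

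Finally, write $C^\bullet(R)=\pi_*\THH(R/\MU^{\otimes\bullet+1})$, and $C^\bullet(R;\bF_p)$ for the version with coefficients. The unit $\MU\to\THH(\MU)$ makes these into complexes of $\MU_*$-modules. Thus $X(R)$ is the cohomology of the Koszul complex
\[
C^\bullet(R)\otimes\Lambda(\e_0,\dots,\e_{n+1}),\qquad d\e_i=v_i,\qquad\|\e_i\|=(2p^i-1,-1).
\]

\subsection{Coefficients in \texorpdfstring{$\bF_p$}{Fp}}\label{sec:coeff}

In this subsection we also allow $n=0$, with $k=\bZ_p$. Recall B\"okstedt's theorem that $\THH_*(\bF_p)=\bF_p[\mu]$ with $|\mu|=2$.

\begin{prop}\label{prop:ses}
The complex $C^\bullet(k)$ is even and $v_n$-torsion free, and its quotient by $v_n$ is $C^\bullet(k;\bF_p)$. There is a short exact sequence
\[
0\to C^\bullet(k;\bF_p)\xrightarrow{\ \rho\ }C^\bullet(\bF_p)\xrightarrow{\ D\ }\Sigma^{2q}C^\bullet(\bF_p)\to0,\qquad D(\mu^j)\doteq\binom jq\mu^{j-q}.
\]
\end{prop}

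\begin{proof}
Put $\bF_p^e=\bF_p\otimes_\MU\bF_p$. The $\bF_p^e$-module $\bF_p\otimes_k\bF_p$ has homotopy $\bF_p$ in degrees $0$ and $2q-1$, so it is the fiber of a module map $\delta\colon\bF_p\to\Sigma^{2q}\bF_p$. For $R=\MU^{\otimes s+1}$, base change gives
\[
\THH(k/R;\bF_p)\simeq\THH(\bF_p/R;\bF_p\otimes_k\bF_p).
\]
This is the fiber of the map $D$ that $\delta$ induces on $\THH(\bF_p/R)$.

The ring $\pi_*\bF_p^e$ is exterior, with one generator in each positive odd degree. Hence $C^0(\bF_p)=\pi_*(\bF_p\otimes_{\bF_p^e}\bF_p)$ is an even commutative Hopf algebra, spanned in degree $2$ by the primitive class $\mu$. Its dual $\pi_*\mathrm{End}_{\bF_p^e}(\bF_p)$ has a filtration with polynomial associated graded, so it has no zero divisors. The class $\delta$ lies in this dual, and $D=(1\otimes\delta)\Delta$ is the transpose of multiplication by $\delta$. In particular $D(\mu^j)=\delta(\mu^q)\binom jq\mu^{j-q}$.

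We claim that $\delta(\mu^q)\ne0$. Otherwise $\delta$ is null as a map of $\bF_p\otimes\bF_p$-modules, so $\bF_p\otimes\bF_p\to\bF_p\otimes_k\bF_p$ factors through a summand $\bF_p$. But this map is nonzero on $\pi_{2q-1}$. To see this, apply $\bF_p\otimes-$ and $\bF_p\otimes_k-$ to the cofiber sequence
\[
\Sigma^{2q-2}k\xrightarrow{v_n}k\to\bF_p .
\]
Since $v_n$ has zero image in $H_*(\MU;\bF_p)$, the boundary map out of $\pi_{2q-1}(\bF_p\otimes\bF_p)$ is onto $\pi_0(\bF_p\otimes k)=\pi_0(\bF_p\otimes_kk)$.

So $\delta\neq0$, and $D$ is surjective on $C^0(\bF_p)$. By $C^s(\MU)$-linearity it is surjective on $C^s(\bF_p)=C^0(\bF_p)\otimes_{\MU_*}C^s(\MU)$. This gives the exact sequence. The connective spectrum $\THH(k/R)$ therefore has even quotient by $v_n$, which implies the first sentence.
\end{proof}

Write $H^s$ for the cohomology of $C^\bullet(k;\bF_p)$. By Lucas's theorem, $\binom jq\equiv0\bmod p$ exactly when $j$ is admissible. Thus $H^s=0$ for $s\ge2$. As $j\ge0$ runs over admissible integers, $H^0=\ker(D|\bF_p[\mu])$ has basis $\mu^j$ and $H^1=\coker(D|\bF_p[\mu])$ has basis $\mu^{j+Q-q}$.

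\begin{defin}
A cocycle $c\in C^1(\MU)$ of internal degree $2p$ is \emph{generating} if its class in $H^1(C^\bullet(\bZ_p;\bF_p))$ is nonzero. Its $q$-th power $c^q$ in the ring $C^1(\MU)$ is a cocycle mod $p$, of bidegree $(2Q-1,1)$.
\end{defin}

\begin{prop}\label{prop:free}
If $c$ is generating, then multiplication by $[c^q]$ is an isomorphism $H^0\to H^1$. Up to a unit, it is independent of $c$.
\end{prop}

\begin{proof}
In $C^\bullet(\bF_p)$ we can write $c=dy$, and then $c^q\mu^j=d(y^q\mu^j)$. So for admissible $j$, the product $[c^q]\mu^j\in H^1$ is represented by $D(y^q\mu^j)$. Write
\[
\Delta y=y\otimes1+y'\otimes\mu+\cdots,
\]
where the omitted right-hand factors have degree at least $4$. For $n=0$ and $j=0$, we have just seen that a unit multiple of $y'$ represents the class of $c$. Hence $y'\doteq\mu^{p-1}$. For general $n$, expanding $(\Delta y)^q(\Delta\mu)^j$ and using $\binom jq\equiv0$ gives
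\[
D(y^q\mu^j)=\delta(\mu^q)\,(y')^q\mu^j\doteq\mu^{j+Q-q},
\]
with a unit that does not depend on $j$.
\end{proof}

\subsection{The case of \texorpdfstring{$\bF_p$}{Fp}}\label{sec:Fp}

Every $v_i$ acts by zero on $C^\bullet(\bF_p)$, so
\[
X(\bF_p)=\bF_p[\mu]\otimes\Lambda(\e_0,\dots,\e_{n+1}).
\]

\begin{rec}\label{rec:Fp}
By \cite[\S IV.4]{NS18}, we have $\TC^-_*(\bF_p)=\bZ_p[t,\mu]/(t\mu-p)$ and $\TP_*(\bF_p)=\bZ_p[t^{\pm1}]$, with $\varphi(\mu)\doteq t^{-1}$ and $\varphi(t)\doteq pt$. Both $\can$ and $\varphi$ are maps of algebras over $\bZ_p=\tau_{\ge0}\TC(\bF_p)$. Let $\be_1,\dots,\be_{n+1}$ be the Koszul generators of $\Tor^{\BP_*}(\bZ_p,\BP_*/J)$, and put $\Lambda_m=\Lambda(\be_1,\dots,\be_m)$. Then
\[
N(\bF_p)=\Lambda_{n+1}[t,\mu]/(t\mu),\qquad P(\bF_p)=\Lambda_{n+1}[t^{\pm1}].
\]
The maps $\can$ and $\varphi$ are $\Lambda_{n+1}$-linear, with $\varphi(t)=0$ and $\varphi(\mu)\doteq t^{-1}$.
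\end{rec}

The next formula is proved in \cite[\S2.4]{AHW24} with Dyer--Lashof operations. Here it comes from a change of coordinates.

\begin{lem}\label{lem:eps}
After rescaling the generators by units, in $X(\bF_p)$ we have
\[
\be_i=\e_i-\mu^{p^i-p^{i-1}}\e_{i-1}\qquad(1\le i\le n+1),
\]
and $\sigma$ is the $\bF_p[\mu]$-linear derivation with $\sigma\e_i=\mu^{p^i}$.
\end{lem}

\begin{proof}
Let $x$ and $\bar x$ be the complex orientations of $\THH(\bF_p)$ that come from the unit $\bF_p\to\THH(\bF_p)$ and from $\bZ_p\to\TC(\bF_p)$. The ring map
\[
\THH(\bF_p)\xrightarrow{\varphi}\THH(\bF_p)^{tC_p}\to\bF_p^{tC_p}
\]
is injective on homotopy, since it sends $\mu$ to a unit multiple of $t^{-1}$. On $\bZ_p$ it is the canonical map. On $\bF_p$ it is the Tate-valued Frobenius, which acts on cohomology by the total Steenrod operation \cite[Theorem~IV.1.15 and \S IV.2]{NS18}. Therefore $x=\bar x+a\bar x^p$ with $a=\pm\mu^{p-1}$.

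The two orientations define a map $\BP_*\BP\to\bF_p[\mu]$. The classes $\e_i$ and $\be_i$ are the images of $\eta_L(v_i)$ and $\eta_R(v_i)$ in
\[
\Tor_1^{\BP_*\BP}(\bF_p[\mu],\BP_*\BP/J)=\bF_p[\mu]\otimes_{\BP_*\BP}J\,\BP_*\BP .
\]
Below order $pQ$, the other coefficients of the $p$-series lie in $J\cdot\BP_{>0}$, so they have zero image. The universal strict isomorphism $f$ satisfies $[p]_L(f(z))=f([p]_R(z))$, which is congruent to $[p]_R(z)$ modulo $(J^2,z^{pQ})$. Hence, with $\be_0=\e_0$,
\[
\sum_i\e_i\,(z+az^p)^{p^i}\equiv\sum_i\be_i\,z^{p^i}\pmod{z^{pQ}} .
\]
This gives $\be_i=\e_i+a^{p^{i-1}}\e_{i-1}$, and rescaling fixes the sign. Finally, $\sigma$ is a derivation, and it kills $\mu$ and $\be_i$ because they lift to $N(\bF_p)$. The relation $p=t\mu$ gives $\sigma\e_0=\mu$, and the formula for $\sigma\e_i$ follows by induction.
\end{proof}

Thus $X(\bF_p)=\Lambda_{n+1}[\mu]\otimes\Lambda(\e_0)$ and $\ker\sigma=\Lambda_{n+1}[\mu]$. The periodic spectral sequence for $\bF_p$ has $\EE_2=\EE_\infty=\Lambda_{n+1}[t^{\pm1}]$.

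\begin{defin}
The \emph{leading term} of a nonzero element of $\Lambda_{n+1}[\mu]$ is its monomial $\mu^j\be_S$ with $j$ largest.
\end{defin}

In a fixed bidegree, $j+\sum_{s\in S}p^s$ is constant. So the leading term is well defined, and monomials involving $\be_{n+1}$ have smaller $j$ than those that do not.

\subsection{The reduction map}\label{sec:image}

Let $W\subset X(\bF_p)$ be the span of the monomials $\mu^j\prod_{i\in T}\e_i$ with $j$ admissible. Let $W_0\subset W$ be the span of those with $n\notin T$. Put
\[
A=\{x\in W:\sigma x\in W\},\qquad Z=A\cap\ker\sigma .
\]

\begin{prop}\label{prop:image}
The image of $\rho\colon X(k)\to X(\bF_p)$ is $A$, and setting $\e_n=0$ gives a bijection $A\to W_0$. If $c$ is generating, then multiplication by $[c^q]$ on $X(k)$ has kernel and image equal to $\ker\rho$, and up to a unit it is independent of $c$.
\end{prop}

\begin{proof}
Since $v_n$ is injective on $C^\bullet(k)$, killing $v_n$ and $\e_n$ in the Koszul complex is a quasi-isomorphism. All the $v_i$ vanish on $C^\bullet(k;\bF_p)\subset C^\bullet(\bF_p)$, so
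\[
X(k)\cong(H^0\oplus H^1)\otimes\Lambda(\e_i:i\ne n).
\]
The class $[c^q]$ acts as in Proposition~\ref{prop:free}. (Its Koszul representative is $c^q+\e_0b$ for some $b\in C^2(\MU)$, and the second term acts trivially because $H^{\ge2}=0$.) The map $\rho$ kills the multiples of $[c^q]$, since $X(\bF_p)$ vanishes in positive Adams weight. Moreover, $\rho$ followed by $\e_n\mapsto0$ is the projection onto $H^0\otimes\Lambda(\e_i:i\ne n)=W_0$. This proves the last sentence, and shows that the image of $\rho$ maps bijectively to $W_0$.

The image lies in $W$, because $\rho$ factors through the Koszul complex of $C^\bullet(k;\bF_p)$. It is closed under $\sigma$, so it lies in $A$. It remains to see that $A\to W_0$ is injective. If $\e_nb\in A$ with $b$ free of $\e_n$, then both $b$ and $\mu^qb$ lie in $W$, so $b=0$.
\end{proof}

\begin{prop}\label{prop:cycles}\leavevmode
\begin{enumerate}
\item $Z=\Lambda_n\oplus\sigma A$.
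\item Let $S\subset\{1,\dots,n\}$ and $j\ge0$, with $j+g(S)$ admissible. Then some $z\in Z$ has leading term $\mu^j\be_S$. If $j>0$, we may take $z\in\sigma A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $U=\bF_p[\mu]\otimes\Lambda(\e_0,\dots,\e_n)$, whose $\sigma$-homology is $\Lambda_n$. Let $A_0\subset U$ consist of those $x$ such that $x$ and $\sigma x$ involve only powers $\mu^j$ with $j<q$. On $U$, the operator $\sigma$ raises exponents by at most $q$, and $2q\le Q$. Therefore
\[
A=A_0\otimes\bF_p[\mu^Q]\otimes\Lambda(\e_{n+1}).
\]
Since $\sigma\e_{n+1}=\mu^Q$, the inclusion $A_0\subset A$ is a quasi-isomorphism. By Proposition~\ref{prop:image}, $A_0$ is a complement in $U$ to the ideal $(\e_n,\mu^q)$. That ideal is acyclic, since $\sigma\e_n=\mu^q$. So $A_0\subset U$ is also a quasi-isomorphism. Finally $\Lambda_n\subset A_0$, because the exponents of $\mu$ in $\be_S$ are at most $g(S)<q$.

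(2) If $j+g(S)<q$, take $z=\mu^j\be_S$. Otherwise $j+g(S)=Q+j'$ with $j'\ge0$ admissible. Write $S=\{i_1+1<\dots<i_r+1\}$ and put $i_{r+1}=n+1$. By Proposition~\ref{prop:image}, $A$ contains an element $a=\mu^{j'}\e_{i_1}\cdots\e_{i_r}+\e_nb$. Take $z=\sigma(a\e_{n+1})$. Since $\e_n\e_{n+1}=\e_n\be_{n+1}$, the term $\e_nb$ contributes only multiples of $\be_{n+1}$ to $z$.

For the other term, invert $\mu$ and put $u_i=\mu^{-p^i}\e_i$. Then $\sigma u_i=1$ and $u_s-u_{s-1}=\mu^{-p^s}\be_s$. Since $u_{i_1}\cdots u_{i_{r+1}}=u_{i_1}\prod_{l=1}^r(u_{i_{l+1}}-u_{i_l})$, we get
\[
\sigma(u_{i_1}\cdots u_{i_{r+1}})=\prod_{l=1}^r(u_{i_{l+1}}-u_{i_l})=\prod_{l=1}^r\ \sum_{i_l<s\le i_{l+1}}\mu^{-p^s}\be_s .
\]
The largest power of $\mu$ comes from taking $s=i_l+1$ in each factor. So $z$ has leading term $\mu^{j'+Q-g(S)}\be_S=\mu^j\be_S$. The last assertion follows from (1), by subtracting an element of $\Lambda_n$.
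\end{proof}

\section{Prismatic and syntomic cohomology}\label{sec:syn}

In Section~\ref{sec:MU} we produce one permanent cycle and one family of differentials for $\MU$. We compute the prismatic cohomology $P(k)$ in Section~\ref{sec:prism}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:final}.

\subsection{Classes and differentials for \texorpdfstring{$\MU$}{MU}}\label{sec:MU}

\begin{rec}\label{rec:Z}
We use two classical results of B\"okstedt \cite{BM94,Rog98}. First, $\THH_{2p}(\bZ_p)=0$ and $\THH_{2p-1}(\bZ_p)=\bZ/p$. Second, the map $\TC_{2p-1}(\bZ_p)\to\THH_{2p-1}(\bZ_p)$ is onto.
\end{rec}

\begin{lem}\label{lem:lambda}
There is a class $\lambda=\lambda_{n+1}\in\pi_*\gr^*\TC(\MU)/p$ whose image in $\pi_*\gr^*\THH(\MU)/p$ is $[c^q]$ for a generating cocycle $c$.
\end{lem}

\begin{proof}
The $(2p-2)$-connected map $\BP\to\bZ_{(p)}$ is onto on $\TC_{2p-1}$ \cite[Proposition~10.9]{BM94}, and it factors through $\MU_{(p)}$ as a map of $\bE_1$-rings \cite{CM15}. So some class in $\TC_{2p-1}(\MU)$ maps to a generator of $\THH_{2p-1}(\bZ_p)$. For degree reasons it lifts to $\fil^p$.

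Its image in $\gr^p\TC(\MU)$ is represented, in the complexes built from $B^\bullet$, by a $1$-cocycle $c$ and a $0$-cochain $b$ with $\can(c)-\varphi(c)=db$. Modulo $p$, the $q$-th power map is additive and commutes with $\can$, $\varphi$ and the coface maps. So $(c^q,b^q)$ is a cocycle mod $p$, and we let $\lambda$ be its class. The $q$-th power operation is natural in cosimplicial commutative rings, so it does not depend on the cover.
\end{proof}

\begin{lem}\label{lem:t}
In the periodic $t$-Bockstein spectral sequence for $\gr^*\TP(\MU)/p$, we have $d_1(t)=0$. There is a generating cocycle $c$ such that, for every $m\in\bZ$, the class $t^{mq}$ survives to $\EE_Q$ and
\[
d_Q(t^{mq})=m\,t^{mq+Q}[c^q].
\]
The class $t^{mQ}$ survives to $\EE_{pQ}$.
\end{lem}

\begin{proof}
Take $t$ to be the $p$-typical coordinate. Then $\eta_R(t)=t\pm t_1t^p+\cdots$, where $t_1$ and all later coefficients lie in the kernel of $\pi_*\MU_{(p)}^{\otimes2}\to\pi_*\MU_{(p)}$ \cite[\S A2.1]{Rav86}. This kernel maps to zero in $C^1(\MU)$, so it becomes divisible by $t$ in $\pi_*\TC^-(\MU/\MU^{\otimes2})$. Hence
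\[
\eta_R(t)\equiv t(1+t^pc)\pmod{t^{p+2}},\qquad c=\pm t_1/t .
\]
Taking powers modulo $p$ gives all the claims, provided that $c$ is generating.

To check this, write $v_1=tw$ in $\pi_*\TC^-(\bZ_p/\MU)$. Since $\eta_R(v_1)-v_1\doteq pt_1$, we have $dw\doteq pc$ in $C^1(\bZ_p)$. Suppose that $c$ were a coboundary in $C^\bullet(\bZ_p)$. There are no nonzero $0$-cocycles of degree $2p$, so $w$ would be divisible by $p$ in $C^0(\bZ_p)$. But the equation $d\e_1=v_1=tw$ shows that $w$ maps to a unit multiple of $\sigma\e_1=\mu^p\ne0$ in $C^0(\bF_p)$. So $c$ generates $\THH_{2p-1}(\bZ_p)=\bZ/p$, and it stays nonzero mod $p$.
\end{proof}

We need not compare the cocycles in these two lemmas. By Proposition~\ref{prop:image}, their $q$-th powers act on $X(k)$ in the same way, up to a unit.

\subsection{The prismatic cohomology of \texorpdfstring{$k(n)$}{k(n)}}\label{sec:prism}

We will often use the estimate
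\begin{equation}\label{eq:deg}
0\le|\be_S|\le2Q-5<2Q-1=|\lambda|\qquad\text{for }S\subset\{1,\dots,n\}.
\end{equation}
Proposition~\ref{prop:image} gives an exact sequence of $\sigma$-complexes
\[
0\to\lambda A\to X(k)\to A\to0 .
\]
By \eqref{eq:deg}, each $\be_S$ has a unique lift to $X(k)$, and this lift is a $\sigma$-cycle. We give it the same name. Proposition~\ref{prop:cycles}(1) now shows that the group of $\sigma$-cycles in $X(k)$ is
\begin{equation}\label{eq:Z}
\widetilde Z=\bigl(\Lambda_n\otimes\Lambda(\lambda)\bigr)\oplus\sigma X(k),
\end{equation}
and that it is an extension of $Z$ by $\lambda Z$. So the periodic spectral sequence for $k$ has
\[
\EE_2=\Lambda_n\otimes\Lambda(\lambda)\otimes\bF_p[t^{\pm1}].
\]

\begin{lem}\label{lem:detect}
Suppose that the image of $x\in N(k)$ in $X(\bF_p)$ has leading term $\mu^j\be_S$, with $S\subset\{1,\dots,n\}$. Then $\varphi(x)\in P(k)$ is detected by a unit multiple of $t^{-j}\be_S$.
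\end{lem}

\begin{proof}
By Recollection~\ref{rec:Fp}, this is true of $\rho\varphi(x)\in P(\bF_p)$. So $\varphi(x)$ is nonzero, of Nygaard filtration at most $-j$. On $\EE_2$-pages, the kernel of $\rho$ consists of the multiples of $\lambda$. By \eqref{eq:deg}, those in the degree of $t^{-j}\be_S$ have filtration greater than $-j$. Since the spectral sequence for $\bF_p$ degenerates at $\EE_2$, the claim follows.
\end{proof}

\begin{defin}
Let $G\subset\Lambda_n[t^{\pm1}]$ be the span of the monomials $t^d\be_S$ for which $g(S)-d$ is admissible.
\end{defin}

\begin{thm}\label{thm:prism}
In the periodic $t$-Bockstein spectral sequence for $k$, the only nonzero differentials after $d_1$ are
\[
d_Q(t^d\be_S)\doteq t^{d+Q}\be_S\lambda\qquad\text{for }t^d\be_S\notin G .
\]
Consequently $\EE_\infty=G\otimes\Lambda(\lambda)$.
\end{thm}

\begin{proof}
Every class $\sigma x=d_1(t^{-1}x)$ in $X(k)$ lifts to $N(k)$, by the boundary map from Nygaard filtration $-1$. So Proposition~\ref{prop:cycles}(2) and Lemma~\ref{lem:detect} show that every monomial of $G$ in negative filtration is a permanent cycle.

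Any monomial $t^d\be_S$ can be written as $t^{mq}y$ with $y$ such a monomial, and it lies in $G$ exactly when $p\mid m$. By Lemma~\ref{lem:t}, the Leibniz rule and $\lambda$-linearity, we have $d_r=0$ for $2\le r<Q$ and
\[
d_Q(t^{mq}y)\doteq m\,t^{mq+Q}\lambda y .
\]
Thus $\EE_{Q+1}=G\otimes\Lambda(\lambda)$. This page is generated by permanent cycles under multiplication by $\lambda$ and $t^{Q}$, so any further differential has length at least $pQ\ge2Q$. No differential is that long, because $\Lambda_n\otimes\Lambda(\lambda)$ lies in degrees $[0,4Q-6]$.
\end{proof}

Write $N=N(k)$ and $P=P(k)$. Let $N^{\ge1}$ and $P^{\ge1}$ be the subgroups of positive Nygaard filtration.

\begin{cor}\label{cor:can}
We have $N/N^{\ge1}=\widetilde Z$. The map $\can\colon N^{\ge1}\to P^{\ge1}$ is onto. Its kernel $M$ has associated graded $\bigoplus_SM_S$, and $\lambda M=0$.
\end{cor}

\begin{proof}
The spectral sequence for $N$ is the truncation of the periodic one to filtrations $\ge0$. It has the same permanent cycles, and these include $\widetilde Z$ because $\Lambda_n\subset G$. In positive filtration, the map of $\EE_\infty$-pages is therefore onto, and its kernel consists of the classes hit from negative filtration. These are the $t^d\be_S\lambda$ with $0<d<Q$ and $g(S)-d$ not admissible, that is, with $g(S)<d\le g(S)+Q-q$.

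If $x\in M$ has filtration $d$, then $\lambda x$ has filtration at least $d$ and degree at least $4Q-2-2d$. By \eqref{eq:deg}, it is zero.
\end{proof}

\subsection{The syntomic cohomology of \texorpdfstring{$k(n)$}{k(n)}}\label{sec:final}

\begin{lem}\label{lem:phi-zero}
The Frobenius $\varphi\colon N\to P$ vanishes on $N^{\ge1}$.
\end{lem}

\begin{proof}
We compute with $B^\bullet$. Let $\mathcal I\subset\pi_*(B^\bullet)^{hS^1}$ be the invertible cosimplicial ideal generated by $[p](t)$, a class of weight $-1$. Since $t$ maps to zero in $\pi_*B^s$, the class $\varphi(t)$ maps to zero in
\[
\pi_*(B^s)^{tC_p}=\pi_*(B^s)^{tS^1}/[p](t).
\]
So on cochains of positive Nygaard filtration, $\varphi$ factors through the multiplication map
\[
\mathcal I\otimes\gr^*\TP(k)\to\gr^*\TP(k),
\]
where the tensor product is formed levelwise over $\pi_*(B^\bullet)^{hS^1}$. We show that this map is zero on homotopy modulo $J$.

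Fix a weight $i$. Since $\THH$ is connective, the source is unchanged in weights $\le i$ if we replace $\gr^*\TP(k)$ by its part of Nygaard filtration $\ge-i-1$. This remains true modulo $J$. Moreover, modulo $J$ the universal $p$-series $[p](t)$ is divisible by $t^{pQ}$. So in weight $i$ the map factors through Nygaard filtration $\ge pQ-i-1$.

On the other hand, a class $t^d\be_S\lambda^e$ on the $\EE_2$-page has weight $i=\sum_{s\in S}(p^s-1)+eQ-d$. Hence $d\le2Q-3-i<pQ-i-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:phi-zero}, $\can$ and $\varphi$ induce $\lambda$-linear maps $\overline{\can},\bar\varphi\colon\widetilde Z\to P/P^{\ge1}$. Put $\psi=\overline{\can}-\bar\varphi$. Corollary~\ref{cor:can} and the snake lemma give
\begin{equation}\label{eq:snake}
0\to M\to\ker(\can-\varphi)\to\ker\psi\to0,\qquad\coker(\can-\varphi)=\coker\psi .
\end{equation}

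We first show that $\bar\varphi$ is bijective. Its target has associated graded $G_{\le0}\otimes\Lambda(\lambda)$, where $G_{\le0}$ is the part of $G$ in filtrations $\le0$. By Proposition~\ref{prop:cycles}(2) and Lemma~\ref{lem:detect}, each monomial $y\in G_{\le0}$ detects some $\varphi(x)$. Then $\lambda y$ detects $\varphi(\lambda x)$. So $\bar\varphi$ is onto. By Recollection~\ref{rec:Fp}, $\rho\bar\varphi$ induces an injection on $Z$. This injection factors through $P/(P^{\ge1}+\lambda P)$, so $\dim Z\le\dim G_{\le0}$ in each bidegree. As $\widetilde Z$ is an extension of $Z$ by $\lambda Z$, the surjection $\bar\varphi$ is bijective.

Next we evaluate $\psi$ on the two summands of \eqref{eq:Z}. The summand $\sigma X(k)$ consists of boundaries in the periodic spectral sequence, so there $\overline{\can}=0$ and $\psi=-\bar\varphi$. On $\Lambda_n$ we have $\rho\psi=0$, by Recollection~\ref{rec:Fp}. But $\rho$ is injective on $P/P^{\ge1}$ in degrees below $2Q-1$, where $\lambda G_{\le0}$ vanishes. By \eqref{eq:deg}, $\psi$ is zero on $\Lambda_n$, and hence on $\Lambda_n\otimes\Lambda(\lambda)$. Therefore
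\[
\ker\psi\cong\Lambda_n\otimes\Lambda(\lambda)\cong\coker\psi .
\]

Finally, $\pi_*\gr^*\TC(k)/J$ is an extension of $\ker(\can-\varphi)$ by $\partial\cdot\coker(\can-\varphi)$, with $\|\partial\|=(-1,1)$. It lies in degrees $[-1,4Q-6]$, so $\lambda^2$ acts by zero. Free $\Lambda(\lambda)$-modules are both projective and injective, so this extension and the one in \eqref{eq:snake} split.
\end{proof}

\section{Consequences for algebraic K-theory}\label{sec:K}

We prove the Lichtenbaum--Quillen and telescope theorems in Section~\ref{sec:LQ}, redshift in Section~\ref{sec:redshift}, and Theorem~\ref{thm:one} in Section~\ref{sec:one}. Let $Y$ be the fiber of $\TC(k)\to\TC(\bF_p)=\bZ_p\oplus\Sigma^{-1}\bZ_p$, with the induced motivic filtration.

\begin{rec}\label{rec:K}\leavevmode
\begin{enumerate}
\item Each homotopy group of $Y$ is finite. This holds for any $\bE_1$-ring with homotopy $\bF_p[x_{2m}]$ and $p\nmid m$, by an argument that does not involve syntomic cohomology \cite[\S1.1]{AKB26}.
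\item By \cite{DGM13} and \cite{BM08,Bar15}, there are fiber sequences
\[
Y\to\K(k)_{(p)}\to\K(\bF_p)_{(p)},\qquad\K(\bF_p)\to\K(k)\to\K(K(n)).
\]
Here $\K(\bF_p)_{(p)}=\bZ_{(p)}$ by \cite{Qui72}.
\item For $i\ge1$, the purity theorem \cite{LMMT24} says that $L_{T(i)}\K(R)$ depends only on the $T(0)\oplus\dots\oplus T(i)$-localization of $R$. With (1), it follows that $Y$ is $T(i)$-acyclic for $0\le i<n$.
\end{enumerate}
\end{rec}

Thus $\K(K(n))_{(p)}$, $Y$ and $\TC(k)$ differ by finitely many Eilenberg--MacLane spectra. On these, $L_m^f$ and $L_m$ are both rationalization. So it suffices to prove each part of Theorem~\ref{thm:K} for $\TC(k)$ or for $Y$.

\begin{lem}\label{lem:lines}
The homotopy of $\gr^*\TC^-(k)$ and of $\gr^*\TP(k)$ lies in Adams weights $[0,1]$. That of $\gr^*\TC(k)$ and of $\gr^*Y$ lies in Adams weights $[0,2]$.
\end{lem}

\begin{proof}
Since $H^s=0$ for $s\ge2$, induction on internal degree shows that the same holds for the cohomology of $C^\bullet(k)$. These groups are finite in each bidegree, so the Nygaard filtration gives the first claim. The second follows by taking fibers, since $\gr^*\TC(\bF_p)$ lies in Adams weights $[0,1]$.
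\end{proof}

\subsection{Lichtenbaum--Quillen and telescope}\label{sec:LQ}

\begin{proof}[Proof of Theorem~\ref{thm:K}(1)]
Let $V$ be a generalized Moore spectrum of type $n+2$. The comodule $\MU_*V$ is a finite extension of shifts of $\MU_*/J$. By Theorem~\ref{thm:main}, the motivic spectral sequence for $V_*\TC(k)$ starts from a finite group, so $V_*\TC(k)$ is finite. A bounded below $p$-complete spectrum with this property is fp, and its map to its $L^f_{n+1}$-localization has bounded above fiber \cite[Proposition~3.2 and Theorem~8.2]{MR99}.
\end{proof}

The finiteness of $V_*\TC(k)$ also shows that $\TC(k)$ is $T(m)$-acyclic for $m>n+1$.

\begin{proof}[Proof of Theorem~\ref{thm:K}(2)]
Let $F$ be $\TC^-$ or $\TP$, and put $F^\bullet=F(k/\MU^{\otimes\bullet+1})$. Consider the tower of fibers of the maps $F(k)\to\Tot_sF^\bullet$. By the vanishing line of Lemma~\ref{lem:lines}, there is an $r$ such that every $r$-fold composite in this tower is zero on homotopy. This property of towers passes to cofibers. So it is preserved by tensoring with a finite complex, and then by inverting a self-map of that complex. Hence, for any telescope $T(m)$,
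\[
T(m)\otimes F(k)\simeq\Tot\bigl(T(m)\otimes F^\bullet\bigr).
\]
Each $F^s$ is an $\MU$-module, and the telescope conjecture holds for $\MU$-modules \cite[Corollary~1.10]{Hov95}. So the right side is a limit of $L_m$-local spectra. Therefore $T(m)\otimes\TC(k)$ is $L_m$-local for every $m$. Since $L^f_{n+1}\bS$ lies in the localizing subcategory generated by $T(0),\dots,T(n+1)$, and $L_{n+1}$ is smashing, $L^f_{n+1}\TC(k)$ is $L_{n+1}$-local.
\end{proof}

\subsection{Redshift}\label{sec:redshift}

\begin{lem}\label{lem:periodic}
The homotopy of $v_{n+1}^{-1}\gr^*Y/I$ is nonzero and lies in Adams weights $\ge-n$.
\end{lem}

\begin{proof}
Since $\pi_*\gr^*\TC(\bF_p)/I$ is finite, we may replace $\gr^*Y/I$ by $\mathcal T=\gr^*\TC(k)/I$. By Theorem~\ref{thm:main}, $\pi_*(\mathcal T/v_{n+1})$ vanishes in degrees above $4Q-6$. So $v_{n+1}$ acts injectively on $\pi_*\mathcal T$ in degrees $\ge2Q-1$. The class $\lambda\cdot1\in\pi_{2Q-1}\mathcal T$ is nonzero modulo $v_{n+1}$, so it survives the localization.

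The object $\mathcal T$ is $v_{n+1}$-complete, because $\gr^*\TC^-(k)/I$ and $\gr^*\TP(k)/I$ are limits of Nygaard quotients that are bounded below in weight. So it inherits the lower bound on Adams weights from $\mathcal T/v_{n+1}$.
\end{proof}

The next theorem completes the proof of Theorem~\ref{thm:K}.

\begin{thm}\label{thm:redshift}
$K(n+1)\otimes Y\ne0$.
\end{thm}

\begin{proof}
Here $\MU$ is $p$-local. Tensoring $\fil^*Y$ over $\fil^*_\ev\bS$ with $\tau_{\ge2*}\MU$ gives filtrations on $\MU\otimes Y$ and on $(v_{n+1}^{-1}\MU/v_n)\otimes Y$. Their associated gradeds are
\[
\mathcal G=\gr^*Y\otimes_{\gr^*_\ev\bS}\gr^*_\ev\MU\qquad\text{and}\qquad\mathcal H=v_{n+1}^{-1}\mathcal G/v_n .
\]
The cells of $\MU$ are even, so $\mathcal G$ is built by extensions and a sequential colimit from shifts of $\gr^*Y$ of Adams weight zero. By Lemma~\ref{lem:lines}, $\mathcal G$ lies in Adams weights $[0,2]$, and so $\mathcal H$ lies in $[-1,2]$. That lemma also shows that $\fil^iY$ is $(2i-2)$-connective. Both new filtrations inherit this property, so their spectral sequences converge. Differentials raise Adams weight by at least $3$.

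In particular, $\pi_*\mathcal G$ is the associated graded of $\MU_*Y$. Recall that $v_i^{-1}\MU$ has the Bousfield class of $K(0)\oplus\dots\oplus K(i)$ \cite[Theorem~2.1]{Rav84}. By Recollection~\ref{rec:K}(3), $\MU_*Y$ is therefore $v_i$-power torsion for each $i<n$. The same follows for $\pi_*\mathcal G$ and $\pi_*\mathcal H$.

Now consider
\[
\mathcal H/(p,\dots,v_{n-1})\simeq(v_{n+1}^{-1}\gr^*Y/I)\otimes_{\gr^*_\ev\bS}\gr^*_\ev\MU .
\]
By Lemma~\ref{lem:periodic} and the cell structure of $\MU$, this lies in Adams weights $\ge-n$. It is nonzero, because the bottom cell induces an injection in the lowest nonzero Adams weight of $v_{n+1}^{-1}\gr^*Y/I$. So $\mathcal H\neq0$.

On a nonzero $v_i$-power torsion module, $v_i$ has nonzero kernel. Hence each of the $n$ quotients by $p,\dots,v_{n-1}$ lowers the lowest nonzero Adams weight by exactly one. It follows that $\mathcal H$ lies in Adams weights $[0,2]$. Its spectral sequence collapses, and so
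\[
(v_{n+1}^{-1}\MU/v_n)\otimes Y\ne0 .
\]
This $v_{n+1}^{-1}\MU$-module must have nonzero $K(i)$-homology for some $i\le n+1$. The factor $Y$ excludes $i<n$, and the factor $\MU/v_n$ excludes $i=n$.
\end{proof}

\subsection{Height one}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $n=1$, the group of Theorem~\ref{thm:main} lies in degrees $[-1,2p^2+2p-2]$. So a $v_2$-Bockstein differential $d_r(x)=v_2^ry$ has $r=1$ and $|y|\le2p-1$. Comparing Adams weights leaves two candidates:
\[
d_1(t^p\be_1\lambda)\doteq v_2\partial\qquad\text{and}\qquad d_1(\be_1\lambda)\doteq v_2t^{p^2-p}\lambda .
\]
Differentials are $\lambda$-linear. The first candidate is impossible because $\lambda$ kills its source but not its target. The second is impossible because $\be_1$ is a cycle. So the Bockstein spectral sequence collapses.

The motivic spectral sequence for $V(1)_*\TC(k(1))$ then lies in Adams weights $[-1,2]$. Adams weight $-1$ is spanned by the classes $v_2^j\be_1$, and Adams weight $2$ by the classes $v_2^j\partial\lambda$. Their degrees are $2p-1$ and $0$ modulo $2p^2-2$, so there is no $d_3$. The module statements follow from the existence of the self-maps $v_2$ of $V(1)$ for $p\ge5$ \cite{Tod71} and $v_2^9$ for $p=3$ \cite{BP04}.
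\end{proof}

\end{document}
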